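# Closed Tzitzéica surfaces are Liouville surfaces or quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liouville soliton surfaces are known to be of Tzitzéica type. We prove a global converse. A closed $C^5$ surface immersed in $\mathbb{RP}^3$ whose finite part is a Tzitzéica surface is either a convex quadric or a Liouville surface, that is, a ruled surface whose metric solves the Liouville equation. All closed Liouville surfaces are given explicitly, and the embedded ones correspond to ovals in the plane at infinity. The regularity is sharp: cnoidal solutions of the Tzitzéica equation produce closed surfaces of class $C^{4,1}$ that are not ruled.

## 1. Introduction

In this paper, we determine the Tzitzéica surfaces that close up in projective space. Mancas, Acharya and Rosu [1] built a surface from the $\mathrm{sech}^2$ soliton of the Liouville equation, showed that it is of Tzitzéica type, and proposed to study cnoidal surfaces next. Their surface is a one-sheeted hyperboloid, whose closure in $\mathbb{RP}^3$ is a torus. We show that for saddle-shaped Tzitzéica surfaces, closing up smoothly forces the Liouville equation.

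Convex Tzitzéica surfaces have a well-developed global theory. The compact ones in $\mathbb R^3$ are ellipsoids [2] (see also [3]), the complete ones are classified [4], and their expansion at infinity has been studied [5]. For saddle surfaces, there are local classifications of the ruled and constant curvature cases [6–8], as well as loop group and Darboux constructions [9,10]. No saddle surface is compact in $\mathbb R^3$, so the question of closed surfaces belongs in $\mathbb{RP}^3$, where we know of no earlier classification. The difficulty is that the cubic form, which is holomorphic in the convex case, now consists of two real functions that may vanish on arbitrary closed sets.

Section 2 recalls the classical facts and states the theorem. Section 3 describes the surface at infinity. In Section 4, the one-parameter Lax pair is continued across infinity and used to find a straight line on the surface. Section 5 completes the classification, and Section 6 constructs the cnoidal surfaces. A summary closes the paper.

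## 2. Tzitzéica and Liouville surfaces: Background and main result

Let $K$ be the Gaussian curvature of a surface $s$ in $\mathbb R^3$, and $D$ the distance from the origin $O$ to its tangent plane. It is a Tzitzéica surface [11] if $D\neq0$ and
$$K/D^4=I \tag{1}$$
is a nonzero constant. Its centroaffine metric $h$ is defined by $s_{ij}\equiv h_{ij}s$ modulo tangent vectors. For $I<0$, in asymptotic coordinates $h=2\lambda\,du\,dv$ and (1) is equivalent to [10,11]
$$s_{uu}=\frac{\lambda_u}{\lambda}s_u+\frac A\lambda s_v,\qquad s_{uv}=\lambda s,\qquad s_{vv}=\frac B\lambda s_u+\frac{\lambda_v}{\lambda}s_v, \tag{2}$$
with $I=-\lambda^2/\det(s,s_u,s_v)^2$. The compatibility conditions are
$$A_v=B_u=0,\qquad (\log|\lambda|)_{uv}=\lambda-AB/\lambda^2. \tag{3}$$
For $I>0$, the same formulas hold with a complex isothermal coordinate $u$ and $v=\bar u$.

We speak of a *Liouville surface* when $AB\equiv0$, so that (3) is the Liouville equation. The linear system of [1] is the case $A=B=0$. If $B=0$, the $v$-curves are straight, and locally one has Radon's formula [6,7]
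$$s=\gamma'(u)+v\gamma(u),\qquad \det(\gamma,\gamma',\gamma'')=\pm|I|^{-1/2}. \tag{4}$$
For a closed curve $\gamma$, let $S_\gamma$ be the closure of (4) in $\mathbb{RP}^3$.

A *closed Tzitzéica surface* is an immersion $X$ of a compact connected surface $\Sigma$ without boundary into $\mathbb{RP}^3$, whose part in $\mathbb R^3$ is nonempty and satisfies (1). No transversality or curvature condition is imposed at infinity.

**Theorem.**

(a) *The image of a closed Tzitzéica surface of class $C^5$ with $I<0$ is a Liouville surface $S_\gamma$.*

(b) *The image of a closed Tzitzéica surface of class $C^5$ with $I>0$ is an ellipsoid or a two-sheeted hyperboloid centred at $O$.*

(c) *Fix $I<0$. Every smooth closed curve without inflection points in the plane at infinity determines two closed Tzitzéica tori, $S_\gamma$ and $S_{-\gamma}=-S_\gamma$. They are embedded exactly when the curve is simple, that is, an oval. The two tori of an oval coincide exactly when it is a conic.*

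(d) *Statement (a) is false for surfaces of class $C^{4,1}$.*

The main assertions are (a) and (d). Part (b) is close to the convex results quoted above and is included for completeness.

## 3. The affine surface at infinity

### 3.1 The Lie quadric

Consider the symmetric matrix
$$Q=s\otimes s-h^{ij}s_i\otimes s_j=s\otimes s-\frac{s_u\otimes s_v+s_v\otimes s_u}{\lambda}. \tag{5}$$
It represents the classical Lie quadric, and is a form of the harmonic map attached to the surface in [12]. From (2),
$$Q_u=-\frac{2A}{\lambda^2}\,s_v\otimes s_v,\qquad Q_v=-\frac{2B}{\lambda^2}\,s_u\otimes s_u,\qquad \det Q=\frac1I. \tag{6}$$
Put $\langle Y,Z\rangle=Y^TQ^{-1}Z$. The only nonzero products among $s,s_u,s_v$ are
$$\langle s,s\rangle=1,\qquad \langle s_u,s_v\rangle=-\lambda. \tag{7}$$
If $A=B=0$, then $Q$ is constant and $s$ lies on a quadric. Thus this case of (2) yields a hyperboloid for every Liouville solution, including all Darboux transforms of the soliton.

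### 3.2 The two kinds of ends

Let $X$ be a closed Tzitzéica surface of class $C^5$. Passing to a finite cover, we assume that $\Sigma$ is oriented and that $X=(x,w)$ takes values in $(\mathbb R^3\times\mathbb R)\setminus\{0\}$, with $s=x/w$. Let $\Gamma=\{w=0\}$.

**Lemma 1.** *$\Gamma$ is a regular curve along which $dw\ne0$. Each of its components is of one of two kinds.*

* *Hyperboloidal: $g=w^2h$ extends across it as a nondegenerate $C^3$ metric, for which the component is nowhere null.*
* *Planar: here $I<0$, both $A$ and $B$ are nonzero at nearby finite points, and $\operatorname{tr}Q\to+\infty$ on approaching it.*

*Proof.* In local coordinates put $\Pi_{ij}=\det(X,X_1,X_2,X_{ij})$ and $d=\det(x,x_1,x_2)$. Then (1) reads
$$w^4\det\Pi=I\,d^4,$$
since this is (1) when $w=1$ and both sides scale alike when $X$ is rescaled.

At a boundary point of $\{w\neq0\}$ we get $d=0$. Since $X,X_1,X_2$ are independent, $dw\ne0$ there and the tangent plane contains $O$. The interior of $\Gamma$ is therefore closed, hence empty, and $\Gamma$ is a regular curve.

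After a unimodular change of $x$, we can write $X=(1,y,F(y,w),w)$ near a point of $\Gamma$. Here $d=F_w$, so $G=F_w/w$ is $C^3$ and is nonzero for $w\ne0$. Moreover
$$F_{yy}F_{ww}-F_{yw}^2=IG^4,\qquad w^2h=\operatorname{Hess}F/G. \tag{8}$$
Expand $G=G_0(y)+G_1(y)w+G_2(y)w^2+o(w^2)$. Where $G_0\neq0$, the orders $w^0,w^1,w^2$ of (8) give
$$F_{yy}(y,0)=IG_0^3,\qquad G_1=0,\qquad (1/G_0)''=-2IG_2. \tag{9}$$
As $G_2$ is continuous, $1/G_0$ cannot blow up. Thus on each component of $\Gamma$, the function $G_0$ vanishes nowhere or identically. In the first case, $g=IG_0^2\,dy^2+dw^2$ along the component, which is therefore hyperboloidal.

Suppose now that $G_0\equiv0$. If $F_{yy}\ne0$ at a point of the component, parametrize the curve $F_y=\mathrm{const}$ through that point by $w$. Along it, (8) gives $(wG)'=IG^4/F_{yy}$. Hence $\sigma=\sup_{0<w<\varepsilon}|G|$ satisfies $0<\sigma\le C\sigma^4$, which is impossible because $\sigma\to0$ with $\varepsilon$.

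So the component covers a straight line, say $x_3=w=0$. Near the whole component we can write $X=(\cos\theta,\sin\theta,F(\theta,w),w)$, with $\theta$ periodic and $F=c(\theta)w^3+o(w^3)$, where $c\in C^2$. With $G=F_w/w$ again, the equation is
$$F_{ww}(F_{\theta\theta}+F-wF_w)-F_{\theta w}^2=IG^4. \tag{10}$$

We claim that $c\not\equiv0$. Put $Z=F/w$ and
$$\Phi(w)=\oint\big[(F-wF_w)^2+2wF_\theta F_{\theta w}-F_\theta^2\big]d\theta=\oint\big[w^4Z_w^2+w^2(wZ_\theta^2)_w\big]d\theta .$$
Integration by parts in $\theta$ and (10) give $\Phi'=-2Iw\oint G^4d\theta$, and $\Phi(0)=0$. Integrating $w^{-4}\Phi$ over $0<w<\varepsilon$, we obtain
$$\iint Z_w^2\le\int_0^\varepsilon\frac{\Phi}{w^4}\,dw\le\frac{2|I|}{3}\iint\frac{G^4}{w^2}.$$
Since $G=Z/w+Z_w$, Hardy's inequality $\int(Z/w)^2\le4\int Z_w^2$ yields
$$0<\iint G^2\le9\iint Z_w^2\le6|I|\,\sup(G/w)^2\iint G^2 .$$
As $G/w\to3c$ uniformly, the claim follows by letting $\varepsilon\to0$.

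The order $w^4$ of (10) is $6c(c''-2c)-9c'^2=81Ic^4$. Where $c\ne0$, the function $\rho=1/|c|$ therefore satisfies
$$2\rho\rho''-\rho'^2+4\rho^2=-27I,$$
and so $\rho'''+4\rho'=0$. Thus $\rho$ is a quadratic form in $(\cos\theta,\sin\theta)$. It is bounded, so $c$ never vanishes and the form is positive definite. At a minimum of $\rho$ we see that $I<0$. A unimodular change of $(x_1,x_2)$ makes $c$ constant.

The map $\operatorname{diag}(\kappa^{-1},\kappa^{-1},\kappa^2)$ replaces $F$ by $\kappa^3F(\theta,w/\kappa)$. As $\kappa\to\infty$, this converges to $cw^3$ in $C^3$ on $1\le|w|\le2$. For all derivatives except $\partial_\theta^3$ this is Taylor's formula, and for $\partial_\theta^3$ it follows by differentiating (10) in $\theta$.

The limit surface is $s=(r\cos\theta,r\sin\theta,c/r^2)$, for which
$$h=2\,dr^2/r^2-\tfrac23\,d\theta^2,\qquad Q_{11}+Q_{22}=2r^2 .$$
Its $Q$ has nonzero derivative in both asymptotic directions, so $A,B\neq0$ by (6). Since $Q$ depends equivariantly on the 2-jet of $s$, the original end has $A,B\neq0$, $Q_{11}+Q_{22}\sim2r^2$ and $Q_{33}\to0$. ∎

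### 3.3 Crossing the plane at infinity

Let $\Omega$ be a component of $\Sigma$ with the planar curves removed. On $\Omega$, the matrix
$$N=w^2Q=x\otimes x-g^{ij}(wx_i-w_ix)\otimes(wx_j-w_jx)$$
is $C^3$. Hence, if $Q=o(1/w)$, then $N$ vanishes to second order on $\Gamma$ and $Q$ extends as a $C^1$ function.

*Proof of (b).* For $I>0$ we have $\Omega=\Sigma$, and the second fundamental form is definite everywhere. By the Gauss equation in the round $S^3$, $\Sigma$ has positive curvature, so it is a sphere. The form $A\,du^3$ is holomorphic off $\Gamma$. The vector $s_v/\lambda=(wx_v-w_vx)/(w^2\lambda)$ is $C^2$ and nonzero on $\Gamma$, and $w^3Q_u=wN_u-2w_uN$. So $w^3A$ is $C^2$ by (6).

A nonzero holomorphic function cannot tend to zero along a boundary arc. Applying this to $1/A$ shows that $w^3A$, and then $w^2A$, vanish on $\Gamma$. Therefore $A=O(1/w)$ and $Q=O(\log|w|)$, so $Q$ is $C^1$. Then $A$ is continuous, hence holomorphic, across $\Gamma$. A holomorphic cubic form on a sphere vanishes, so $Q$ is constant and (7) gives the quadric. ∎

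From now on $I<0$. Passing to a finite cover of $\Omega$, choose $C^3$ null vector fields $U,V$ with $g(U,V)=1$. They are transverse to $\Gamma$. Near every point, including those of $\Gamma$, there are $C^3$ coordinates with $Vu=Uv=0$. The vectors
$$p=wVx-(Vw)x=\frac{s_v}{\lambda\,Uu},\qquad q=wUx-(Uw)x=\frac{s_u}{\lambda\,Vv}$$
are $C^3$ and nowhere zero on $\Omega$. Equation (6) becomes
$$UQ=-2a\,p\otimes p,\qquad VQ=-2b\,q\otimes q,\qquad a=A\,(Uu)^3,\quad b=B\,(Vv)^3. \tag{11}$$

On either side of $\Gamma$, the functions $A$ and $B$ are constant along curves transverse to $\Gamma$, so they are locally bounded. Hence $dQ$ and $Q$ are locally bounded, and $Q$ is $C^1$ on $\Omega$, with $\det Q=1/I$. By (11), $a$ and $b$ are continuous, so $A=A(u)$ and $B=B(v)$ hold across $\Gamma$ as well.

By Lemma 1, the zero sets of $a$ and $b$ are compact, and $\operatorname{tr}Q$ attains a minimum on $\Omega$. Since $U\operatorname{tr}Q=-2a|p|^2$, we conclude that **$a$ has a zero**.

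## 4. The one-parameter Lax pair and its monodromy

For $z\in\mathbb C\setminus\{0\}$ and a wave function $R$ with values in $(\mathbb C^3)^*$, consider
$$UR=(1-z^{-1})\,a\,R(p)\,\langle p,\cdot\,\rangle,\qquad VR=(1-z)\,b\,R(q)\,\langle q,\cdot\,\rangle . \tag{12}$$
The coefficients are continuous and traceless on all of $\Omega$.

In the finite part, (7) shows that $\psi=R(s)$ has $\psi_u=R(s_u)$ and $\psi_v=R(s_v)$. It also shows that (12) is equivalent to (2) for $\psi$, with $(A,B)$ replaced by $(A/z,zB)$. This is Tzitzéica's Lax pair, which is compatible by (3). A small coordinate rectangle cut by $\Gamma$ splits into two loops, each a limit of contractible loops in the finite part. By continuity its holonomy is trivial too, so (12) is flat on $\Omega$.

Studying tori through the monodromy of such a family goes back to Hitchin [13] in the elliptic setting. Here we apply it at a zero of the cubic form.

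**Lemma 2.** *If $a\not\equiv0$, there is a closed $V$-orbit along which the monodromy of (12) is the identity for all $z$.*

*Proof.* The boundary of $\{a\ne0\}$ is nonempty, compact, nowhere dense and invariant under $V$. By Schwartz's theorem [14], a compact minimal set of a $C^2$ flow on a connected surface is a fixed point, a closed orbit or the whole surface. Hence this boundary contains a closed orbit.

Through a finite point of that orbit take a short $U$-segment $v=0$. Choose $u$ so that $u=0$ at the point and $\lambda(u,0)=1$. The return map $P$ is increasing, fixes $0$ and preserves $A\,du^3$. It therefore preserves $\int_0^u|A|^{1/3}$, so $P(u)=u$ wherever $A(u)\neq0$. We obtain an interval $J$ on which $A\ne0$, with an endpoint $u_0$ where $A(u_0)=0$, such that all $V$-orbits through $\bar J$ close after one circuit.

Let $M(u,z)$ be their monodromy, acting on $(\psi_v,\psi,\psi_u)^T$. It is continuous in $u\in\bar J$ and entire in $z$, because only the second equation of (12) is involved. Flatness gives
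$$M_u=[L,M],\qquad L=\begin{pmatrix}0&1&0\\0&0&1\\A/z&0&0\end{pmatrix},\qquad L^3=\frac Az\,\mathrm{Id}. \tag{13}$$

Give a term $z^k$ in position $(i,j)$ the weight $3k+i-j$. Weights add under multiplication, and $L$ has weight $-1$. Suppose that the traceless part $M^\circ$ of $M$ is not identically zero on $J$, and let $M_m$ be its nonzero component of lowest weight $m$.

By (13), $[L,M_m]=0$. The matrix $M_mL^m$ has weight zero, so it is diagonal. It commutes with $L$, so it is a scalar $\chi(u)$. Since $M_m$ is traceless, $m=3k-j$ with $j\in\{1,2\}$.

By (13), $\operatorname{tr}(M^\circ)^3$ does not depend on $u$. Its lowest term is $3\chi^3(z/A)^m$, so $\chi=\chi_0A^{m/3}$ with a constant $\chi_0\neq0$. Thus
$$M_m=\chi_0\,z^kA^{-j/3}L^j .$$
The $(1,1+j)$ entry of $L^j$ equals $1$, so $M_m$ is unbounded as $u\to u_0$. This contradicts the continuity of the Taylor coefficients of $M$.

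Hence $M$ is scalar. As $\det M=1$ and $M(u,1)=\mathrm{Id}$, it is the identity. ∎

We now write (12) along a closed $V$-orbit, with a prime denoting $V$. In the finite part, $e=q'$ equals $s$ plus a multiple of $q$. By (7) and continuity, $\langle e,e\rangle=1$ and $\langle q,q\rangle=\langle q,e\rangle=0$ everywhere.

Let $\nu$ be the null vector with $\langle e,\nu\rangle=0$ and $\langle q,\nu\rangle=-1$. It is $C^1$ and periodic. By (11),
$$\langle Y,Z\rangle'=\langle Y',Z\rangle+\langle Y,Z'\rangle+2b\langle q,Y\rangle\langle q,Z\rangle .$$
Differentiating the products of $q,e,\nu$ gives $e'=\nu-Tq$ and $\nu'=-Te+bq$, for a real continuous function $T$. So $(f_0,f_1,f_2)=(R(q),R(e),R(\nu))$ satisfies
$$f_0'=f_1,\qquad f_1'=f_2-Tf_0,\qquad f_2'=-Tf_1+zbf_0. \tag{14}$$
For $T=0$ this is the cubic string of Lundmark and Szmigielski [15]. Our density $b$ may change sign and have an arbitrary zero set.

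**Lemma 3.** *Let $T$ and $b$ be real, continuous and $\ell$-periodic. If all solutions of (14) are $\ell$-periodic for every $z$, then $b\equiv0$.*

*Proof.* Suppose that $b(0)\neq0$, and take $z=in$ with $n=1,2,\dots$. The Hermitian form $|f_1|^2-2\operatorname{Re}(f_2\bar f_0)$ is then conserved. Its complex null lines form a 3-sphere. On a null solution, $f_0=0$ forces $f_1=0$. So the initial null lines for which $f_0$ vanishes somewhere in $[0,\ell]$ lie on a $C^1$ curve.

For each $n$ we may therefore choose a null solution such that $f_1/f_0=\xi_n+i\eta_n$ is finite on $[0,\ell]$ and $|\xi_n(0)|\le1$. Using $\operatorname{Re}(f_2/f_0)=(\xi_n^2+\eta_n^2)/2$, we find
$$\xi_n'=-\tfrac12\xi_n^2+\tfrac32\eta_n^2-T,\qquad\text{hence}\qquad(\arctan\xi_n)'\ge-C, \tag{15}$$
with $C$ independent of $n$. Let $E$ be the set of $t\in(0,\ell]$ at which $\xi_n(t)\to+\infty$. It has three properties.

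(i) *If $\xi_n(t_1)$ is bounded below, then every $t\in(t_1,\ell]$ close enough to $t_1$ with $b(t)\neq0$ lies in $E$.*

By (15), the $\xi_n$ are uniformly bounded below on $[t_1,t]$. Suppose that $\xi_n(t)$ is bounded along a subsequence. By (15), along this subsequence $\xi_n$ is uniformly bounded on some interval $[t-\delta,t]$, and then so is $\int\eta_n^2$.

Normalize $f_0(t)=1$. On this interval $f_0$ is uniformly bounded and $f_1=f_0'$ is bounded in $L^2$. A further subsequence of $f_0$ converges uniformly to a continuous function $f$ with $f(t)=1$. The right side of
$$in\,bf_0=(f_1'+Tf_0)'+Tf_1$$
is bounded as a distribution. Hence $bf=0$, which is false at $t$.

(ii) *$E$ is closed under increasing limits.* This follows from the inequality in (15).

(iii) *If $t_1\in E$ and $b=0$ on $[t_1,t_2]$, then $\xi_n(t_2)$ is bounded below.*

On this interval, the solutions of (14) are spanned by the triples $(y^2,2yy',2y'^2)$ with $y''+Ty/2=0$. Let $(\mu_{ij})\in SL_2(\mathbb R)$ be the transfer matrix of this last equation. The transfer for (14) is
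$$f_0\mapsto\mu_{11}^2f_0+\mu_{11}\mu_{12}f_1+\tfrac12\mu_{12}^2f_2,$$
$$f_1\mapsto2\mu_{11}\mu_{21}f_0+(\mu_{11}\mu_{22}+\mu_{12}\mu_{21})f_1+\mu_{12}\mu_{22}f_2 .$$
If $\mu_{12}=0$, then $\xi_n(t_2)=(\xi_n(t_1)+2\mu_{11}\mu_{21})/\mu_{11}^2\to+\infty$. If $\mu_{12}\ne0$, we use that $|f_2/f_1|\ge\frac12|f_1/f_0|\to\infty$ at $t_1$, and obtain $\xi_n(t_2)\to2\mu_{22}/\mu_{12}$.

By (i) with $t_1=0$ and by (ii), $E$ has a largest element $t_*$. Suppose $t_*<\ell$, and let $t_2=\inf\{t>t_*:b(t)\ne0\}$. Then $t_2<\ell$, because $b(\ell)\neq0$. By (iii) and (i), $E$ contains a point beyond $t_2$, which is impossible. So $\ell\in E$, contradicting $\xi_n(\ell)=\xi_n(0)$. ∎

## 5. The closed Liouville surfaces

*Proof of (a).* Let $\mathcal Z$ be the union of the $V$-orbits on which $b\equiv0$. If $a\not\equiv0$, then $\mathcal Z$ is nonempty by Lemmas 2 and 3. If $a\equiv0$, the same holds after exchanging $U$ and $V$. The set $\mathcal Z$ is compact.

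By (2), $X$ maps each orbit in $\mathcal Z$ into a projective line. The orbit travels along this line with speed bounded below, and $X$ has finite fibres. Hence the orbit is closed.

Next we show that $\mathcal Z$ is open. The zero set of $b$ is invariant under $U$, so $b$ vanishes in a neighbourhood of any orbit in $\mathcal Z$. Nearby orbits are thus straight during one circuit. Cut out a short transversal by a plane transverse to the line. Each nearby line meets this plane only once, and $X$ is injective on the transversal. So the nearby orbits return to their starting points and lie in $\mathcal Z$.

Therefore $b\equiv0$ on $\Omega$. By Lemma 1 there are no planar curves, so $\Omega$ is compact and covers $\Sigma$. The $V$-orbits are closed with trivial return maps, and they fibre $\Omega$ over a circle. Let $u$ be a coordinate on this circle. By (2), the vector $\gamma=s_v/\lambda=(Uu)p$ depends only on $u$, and
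$$s=\gamma'+\frac{\lambda_u}{\lambda}\gamma,\qquad\det(\gamma,\gamma',\gamma'')=\frac{\det(s,s_u,s_v)}{\lambda}=\pm|I|^{-1/2}.$$
Each orbit covers its whole line, so $X(\Sigma)=S_\gamma$. ∎

*Proof of (c).* Fix $W=\pm|I|^{-1/2}$. A parametrized closed curve without inflection points has a unique lift $\gamma$ with $\det(\gamma,\gamma',\gamma'')=W$, and this lift is closed. A reparametrization rescales $\gamma$ and adds a multiple of $\gamma$ to $\gamma'$, so it does not change the lines (4). The two signs of $W$ give $S_{\pm\gamma}$.

For (4), we have $s_{vv}=0$ and $\det(s,s_u,s_v)=\det(s_u,s_v,s_{uv})=W$. Hence $K/D^4=-1/W^2=I$. The closure is parametrized by
$$X(u,\theta)=[\cos\theta\,\gamma'+\sin\theta\,\gamma:\cos\theta],\qquad\theta\in\mathbb R/\pi\mathbb Z,$$
which is an immersion because $W\neq0$.

If this torus is embedded, the curve is simple. Conversely, an oval bounds a strictly convex domain in an affine chart. The lines at $u_1\ne u_2$ meet only if
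$$\det(\gamma_1,\gamma_1',\gamma_2)+\det(\gamma_2,\gamma_2',\gamma_1)=0,\qquad\gamma_i=\gamma(u_i).$$
By strict convexity both terms have the sign of $W$, so the torus is embedded.

The rulings of $S_\gamma$ and $S_{-\gamma}$ are distinct. If the surfaces coincide, they are doubly ruled, so $A=B=0$ and the oval is a conic. A conic gives the hyperboloid for both signs. ∎

For example, the ovals $[\cos u:\sin u:1+\varepsilon\cos3u]$ with $0<\varepsilon<1/8$ give embedded analytic Liouville tori that are not quadrics.

## 6. Cnoidal surfaces and the sharp regularity

To prove (d), take $A=B=\kappa$ constant, with $0<\kappa^2<64/27$. In the travelling variables $t=u+v$ and $\theta=u-v$, equation (3) has the solution $\lambda(t)$ defined by
$$\lambda'^2=2\lambda^3-4\lambda^2+\kappa^2,\qquad\lambda=\tfrac23+2\wp\!\left(t;\tfrac43,\tfrac8{27}-\tfrac{\kappa^2}4\right). \tag{16}$$
It is positive between two consecutive real poles. On that interval put $\tau=\int dt/\lambda$ and
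$$s=(r\cos\theta,\ r\sin\theta,\ \zeta),\qquad r=\sqrt\lambda\,e^{-\kappa\tau/2},\qquad\zeta=\frac{\lambda'+\kappa}{\lambda}\,e^{\kappa\tau}. \tag{17}$$
From (16) one obtains
$$\frac{2r'}r=\frac{\lambda'-\kappa}{\lambda},\qquad r''+r=\lambda r,\qquad r''-r=\frac{\lambda'+\kappa}{\lambda}\,r',\qquad\zeta'=\lambda e^{\kappa\tau},\qquad\zeta''=\lambda\zeta .$$
These relations give (2), with $\det(s,s_u,s_v)=\pm4\lambda$. So (17) is a Tzitzéica annulus with $I=-1/16$. It contains no line, since $A,B\ne0$.

At either pole of $\lambda$, the function $w=1/r$ continues analytically with a simple zero. The end is $(\cos\theta,\sin\theta,F(w),w)$ with $w\ge0$, where $F=\zeta/r$ is analytic at $w=0$. Moreover
$$F_w=-\frac{4\lambda e^{\kappa\tau}}{\lambda'-\kappa}$$
has a simple zero at $w=0$. The orders $w^0$ and $w^1$ of (10) then give $F_{www}(0)=0$. Thus $F$ has no odd term below $w^5$.

The surface $-s$ has the corresponding end $(\cos\theta,\sin\theta,F(-w),w)$ with $w\le0$. The two ends together form the graph of $F(|w|)$, which is of class $C^{4,1}$. Joining $s$ and $-s$ along both ends gives a closed Tzitzéica torus of class $C^{4,1}$ that is not ruled. This proves (d). ∎

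## 7. Summary and future prospects

We have shown that the closed Tzitzéica surfaces of class $C^5$ are the convex central quadrics and the Liouville tori $S_\gamma$. The hyperboloid of [1] is the torus that belongs to a conic. It follows that no solution of (3) with $AB\not\equiv0$ produces a smooth closed surface, whether it is solitonic, cnoidal, finite-gap or obtained by Darboux transformations. The cnoidal surfaces (17) fail to close smoothly only in the fifth derivative.

Two questions are left open. One is to classify the closed surfaces with cuspidal edges, where $\lambda$ vanishes and $Q$ can become singular. The other is to find the analogous theorem for indefinite affine hyperspheres in higher dimensions.
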